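\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{center}
{\Large\bf A nuclear bound on the effective action\\ for quantum gravity}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive a new laboratory bound on the coefficient $c_2$ of the $\R_{\mu\nu}\R^{\mu\nu}$ term in the effective action for quantum gravity. The spin-2 pole which modifies Newton's potential also excites nuclei out of their ground state. We prove a lower bound on the rate of this process in a detector of finite size, valid in every state of the gravitational field. It assumes ordinary quantum mechanics and the linearized field equations up to the transition energy. For the 4.44 MeV level of $^{12}$C, published Borexino counts then give $c_2<1.6\times10^{41}$, with no assumption about cancellations against the $\R^2$ term. This is eighteen orders of magnitude below the present torsion balance limit. We also bound operators of higher dimension and the negative part of the graviton spectral function.
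\end{abstract}

\newpage

Very little is known about quantum gravity from experiment. At accessible energies, a generally covariant theory is summarized by the coefficients of an effective action \cite{Donoghue}, and measuring them is a well defined task even though the underlying theory is unknown. Calmet surveyed the situation in \cite{Calmet}. He concluded that the best information on the terms quadratic in the curvature comes from short distance tests of Newton's law, and that binary pulsars cannot compete. Here we show that a much more sensitive experiment has already been done, for a different purpose.

We consider the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac12M_P^2\R+c_1\R^2-c_2\R_{\mu\nu}\R^{\mu\nu}+\mathcal L_{SM}+\mathcal O(M_\star^{-2})\right],
\end{equation}
with signature $(-+++)$ and $M_P=(8\pi G)^{-1/2}=2.43\times10^{18}$ GeV. The scale $M_\star$ at which gravity becomes strong is above a few TeV \cite{Calmet}. The potential of a point mass $m$ is \cite{Stelle}
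\begin{equation}\label{pot}
\Phi(r)=-\frac{Gm}{r}\left(1+\frac13e^{-m_0r}-\frac43e^{-m_2r}\right),\qquad
m_0^2=\frac{M_P^2}{4(3c_1-c_2)},\quad m_2^2=\frac{M_P^2}{2c_2}.
\end{equation}
The sign in front of $c_2$ in (\ref{action}) is chosen so that these masses agree with those of \cite{Calmet}. As in the bounds based on (\ref{pot}), both masses are taken to be real.

The limit quoted in \cite{Calmet,CHR} is $c_1,c_2<10^{61}$, provided the two Yukawa terms do not cancel. A later E\"ot-Wash measurement restricts a Yukawa force of gravitational strength to ranges below $38.6\,\mu$m, that is to masses above 5.1 meV \cite{Lee}. With the same proviso this gives $c_2\lesssim10^{59}$, which remains the reference value \cite{Matsui}. A recent analysis of pulsars and of GW170817 reaches couplings of order $10^{78}$ \cite{GW}.

We shall obtain
\begin{equation}\label{main}
m_2>4.4\ {\rm MeV},\qquad c_2<1.6\times10^{41}
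\end{equation}
for every value of $m_0$. We make two assumptions.
\begin{itemize}
\item[(i)] Ordinary quantum mechanics holds. The curvature is a Hermitian operator on a Hilbert space with positive inner product, and its response to a weak source is retarded and given by the Kubo formula.
\item[(ii)] This response is the one that follows from the linearized field equations of (\ref{action}), for frequencies up to and including $E=4.44$ MeV.
\end{itemize}
The second assumption extends to finite frequency the treatment of $c_1$ and $c_2$ which leads to (\ref{pot}). If these coefficients are instead kept only to finite order, there are no Yukawa terms \cite{AH}, and neither the old bound nor ours applies. The frequency $E$ is more than five orders of magnitude below $M_\star$. We do not assume that the energy of the gravitational field is positive, or that the field has a vacuum state.

The spin-2 term in (\ref{pot}) is repulsive because it comes from a ghost. It is well known that a ghost of negative energy makes the vacuum and ordinary particles unstable, with rates which diverge in a local Lorentz invariant theory \cite{CJM,GV,Strumia}. For an effective theory these rates depend on the cutoff, and minimally coupled phantom fields are allowed with cutoffs up to about 20 MeV \cite{Cline}. Those calculations start from a Fock vacuum, and there are quantum mechanical models in which an interacting ghost is stable \cite{Deffayet}. Closest to our setting is the work of Matsui \cite{Matsui}. He shows, for Gaussian vacuum kernels, that (\ref{pot}) requires giving up positivity, causality or the vacuum fluctuation--dissipation relation, and finds the resulting signals to be far beyond the reach of interferometers. Our starting point is the idea behind the quantum limit for amplifiers \cite{Caves}: a commutator of the wrong sign implies a minimum amount of noise. Model detectors coupled to fourth order fields were studied in \cite{BM}, and an underground counter was used to test gravity related noise in \cite{Donadi}. What is new here is a finite lower bound on a measured counting rate, which depends neither on a cutoff nor on the state of the field, together with the limits that follow from it.

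We begin with the response of the metric to a conserved source proportional to $e^{-i\omega t+i\bk\cdot\bx}$. Up to a gauge transformation it is \cite{Stelle}
\begin{equation}\label{resp}
h_{\mu\nu}=16\pi G\left[D_2\left(T_{\mu\nu}-\frac13\eta_{\mu\nu}T\right)-\frac16D_0\,\eta_{\mu\nu}T\right],\qquad
D_j=-\frac1s-\frac1{m_j^2-s},
\end{equation}
where $s=(\omega+i0)^2-k^2$. At $\omega=0$ this reproduces (\ref{pot}). A symmetric traceless mass quadrupole density $q_{ij}$ has the conserved stress tensor
\[
T^{00}=\tfrac12\partial_i\partial_jq_{ij},\qquad T^{0i}=-\tfrac12\partial_t\partial_jq_{ij},\qquad T^{ij}=\tfrac12\partial_t^2q_{ij}.
\]
Let $e^a_{ij}$, $a=1,\dots,5$, be a real orthonormal basis of symmetric traceless tensors, and write $q_{ij}=q_ae^a_{ij}$. Integration by parts gives
\begin{equation}\label{F}
\frac12\int d^4x\,h_{\mu\nu}T^{\mu\nu}=\int d^4x\,q_aF_a,\qquad F_a=-\frac12e^a_{ij}\R_{0i0j}.
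\end{equation}
The tidal field $F_a$ is gauge invariant. For $\bk$ along the $z$ axis one has
\[
T^*_{\mu\nu}T^{\mu\nu}=\frac14\Big(k^4|q_{zz}|^2-2\omega^2k^2\sum_i|q_{iz}|^2+\omega^4\sum_{ij}|q_{ij}|^2\Big),\qquad T=\frac12k^2q_{zz}.
\]
For a unit tensor of helicity $\pm2$, $\pm1$ or $0$, the pair $(\sum_i|q_{iz}|^2,|q_{zz}|^2)$ equals $(0,0)$, $(\frac12,0)$ or $(\frac23,\frac23)$ respectively. Let $\Pi_h(\bk)$ be the $5\times5$ projector on helicities $\pm h$ about $\bk$. Contracting (\ref{resp}) with $\frac12T^{*\mu\nu}$ shows that $F=\chi q$, with
\begin{equation}\label{chi}
\chi=2\pi G\left\{D_2\left[\omega^4\Pi_2+\omega^2s\,\Pi_1+\frac{(\omega^2+2s)^2}{9}\Pi_0\right]-D_0\frac{k^4}{9}\Pi_0\right\}.
\end{equation}
By the Kubo formula, the Fourier transform of $\langle[F_a(x),F_b(y)]\rangle$ is $\rho=2\,{\rm Im}\,\chi$. For $\omega>0$,
\begin{align}\label{rho}
\rho(\omega,\bk)=4\pi^2G\Big\{&\delta(s)\,\omega^4\Pi_2+\delta(s-m_0^2)\frac{k^4}{9}\Pi_0\nonumber\\
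&-\delta(s-m_2^2)\Big[\omega^4\Pi_2+\omega^2m_2^2\Pi_1+\frac{(\omega^2+2m_2^2)^2}{9}\Pi_0\Big]\Big\}.
\end{align}
Apart from positivity, this is the only property of the field that we use.

Now take a nucleus with a $0^+$ ground state and a $2^+$ level at energy $E$. We treat it as a point quadrupole at a fixed position and return to this idealization below. By the Wigner--Eckart theorem, the five excited states can be chosen so that the quadrupole operator has matrix elements $\langle b|\hat Q_a|0\rangle=Q\delta_{ab}$. To leading order in $G$, the probability that a nucleus at $\bx$ is excited during a time $\tau$ is
\begin{equation}\label{A}
\sum_a\langle A_a^\dagger(\bx)A_a(\bx)\rangle,\qquad A_a(\bx)=Q\int_0^\tau dt\,e^{iEt}F_a(t,\bx).
\end{equation}
Rates are understood as usual in the limit of long $\tau$. We shall need the integral
\begin{equation}\label{shell}
\int\frac{d^3k}{(2\pi)^3}\,\delta(E^2-k^2-m^2)=\frac{\sqrt{E^2-m^2}}{4\pi^2},
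\end{equation}
and the natural unit of rate
\begin{equation}\label{gamma}
\gamma=2GQ^2E^5.
\end{equation}
As a check, the graviton term of (\ref{rho}) gives each excited state the decay rate $\gamma/5$, which is Einstein's quadrupole formula.

Our central inequality is the following. Let $N$ such nuclei be distributed uniformly in a ball of radius $L$, independently of the state of the field. Suppose that $0<m_2<E$, and put
\[
\kappa=\sqrt{E^2-m_2^2},\qquad \Delta=E-\kappa\ \ge\ \frac{m_2^2}{2E}.
\]
\emph{Then, for every $m_0$ and every state of the gravitational field, the mean number $\Gamma$ of excitations per unit time satisfies}
\begin{equation}\label{thm}
\Gamma\ \ge\ \frac{3N\gamma}{2\pi^2}\left[\,0.099\,\frac{\kappa}{E}\,\min(L\Delta,1)-\frac{11}{EL}\right].
\end{equation}

The difficulty in proving this is that the graviton and the ghost contribute to (\ref{rho}) with opposite signs, at wave numbers $E$ and $\kappa$ which may be too close to be resolved inside the detector. We separate them as far as possible with wave packets. Let $g(\bx)=\sin(\pi r/L)/(\pi r/L)$ for $r<L$ and $g=0$ otherwise. Then $0\le g\le1$, and
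\begin{equation}\label{g}
\int g\,d^3x=\frac{4L^3}{\pi},\qquad V_g\equiv\int g^2d^3x=\frac{2L^3}{\pi},\qquad \int|\nabla g|^2d^3x=\frac{\pi^2}{L^2}V_g.
\end{equation}
Define
\[
B_a(\bp)=\int d^3x\,g(\bx)e^{-i\bp\cdot\bx}A_a(\bx),\qquad
M_{ab}=\langle B_b^\dagger B_a\rangle,\qquad M'_{ab}=\langle B_aB_b^\dagger\rangle .
\]
By (i), both matrices are positive semidefinite in any state. Their difference is a commutator, and so is known:
\[
M'(\bp)-M(\bp)=\tau Q^2\int\frac{d^3k}{(2\pi)^3}\,|\hat g(\bp-\bk)|^2\rho(E,\bk),
\]
where $\hat g$ is the Fourier transform of $g$. Positivity gives $\tr M\ge0$, and also
\[
\tr M\ge\tr[\Pi_2(\bp)M]\ge-\tr[\Pi_2(\bp)(M'-M)].
\]
We use the second inequality for $|\bp|<p_*\equiv(E+\kappa)/2$ and the first elsewhere. If $n$ is the number density of the nuclei, then $g^2\le1$ and Parseval's identity yield
\begin{align}\label{step1}
\Gamma&\ge\frac n\tau\int\frac{d^3p}{(2\pi)^3}\tr M(\bp)\nonumber\\
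&\ge-nQ^2\int_{|\bp|<p_*}\frac{d^3p}{(2\pi)^3}\int\frac{d^3k}{(2\pi)^3}\,|\hat g(\bp-\bk)|^2\,\tr[\Pi_2(\bp)\rho(E,\bk)].
\end{align}
The state has now dropped out, and it remains to estimate an integral.

Regard $\bu=\bp-\bk$ as a random vector with the isotropic probability density $|\hat g(\bu)|^2/[(2\pi)^3V_g]$, and denote averages by $\mathbb E$. By (\ref{g}), $\mathbb E|\bu|^2=\pi^2/L^2$. The angle $\theta$ between $\bk$ and $\bp=\bk+\bu$ obeys $\sin\theta\le|\bu|/k$, and
\[
\tfrac12\tr[\Pi_2(\bp)\Pi_2(\bk)]=1-\sin^2\theta+\tfrac18\sin^4\theta,\qquad
\tfrac12\tr[\Pi_2(\bp)\Pi_0(\bk)]=\tfrac38\sin^4\theta .
\]
Let $\varphi(k)$ and $\psi(k)$ be the averages of these two quantities, each multiplied by the indicator function of the event $|\bk+\bu|<p_*$. Insert (\ref{rho}) into (\ref{step1}). The helicity $0$ and $\pm1$ terms of the ghost contribute nonnegatively and can be dropped. Using (\ref{shell}) and $nV_g=3N/(2\pi^2)$, we get
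\begin{equation}\label{step2}
\frac{2\pi^2\,\Gamma}{3N\gamma}\ \ge\ \frac\kappa E\big[\varphi(\kappa)-\varphi(E)\big]-\frac\Delta E\varphi(E)-\frac19\Big(\frac{\kappa_0}{E}\Big)^5\psi(\kappa_0),
\end{equation}
where $\kappa_0=\sqrt{E^2-m_0^2}$ and the last term is absent if $m_0\ge E$. Since $\psi(k)\le\frac38\pi^2/(kL)^2$, that term is at most $\pi^2/[24(EL)^2]$ in magnitude for every $m_0$.

Take $\bk$ along $z$. For $k=E$, the event $|\bk+\bu|<p_*$ requires $u_z<-\Delta/2$. By symmetry and Markov's inequality,
\begin{equation}\label{phiE}
\varphi(E)\le\Prob(u_z<-\Delta/2)\le\min\left(\frac12,\frac{\mathbb E|u_z|}{\Delta}\right)\le\min\left(\frac12,\frac{\pi}{\sqrt3\,L\Delta}\right).
\end{equation}
For $k=\kappa$, the event occurs whenever $|\kappa+u_z|<p_*-u_\perp^2/p_*$. Because $g$ vanishes for $|z|>L$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
|\hat g(\bu_\perp,u_z)|^2\le\frac L\pi\int du_z'\,|\hat g(\bu_\perp,u_z')|^2 .
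\]
The density of $u_z$ at fixed $\bu_\perp$ is therefore at most $L/\pi$. Replacing the condition above by $|\kappa+u_z|<p_*$ thus changes its probability by at most
\[
\frac{L}{\pi}\,\frac{2\,\mathbb E u_\perp^2}{p_*}=\frac{4\pi}{3Lp_*}\le\frac{8\pi}{3EL}.
\]
The new condition reads $-\kappa-p_*<u_z<\Delta/2$. By Chebyshev's inequality, its lower end removes a probability of at most $\mathbb Eu_z^2/(2\kappa)^2=\pi^2/[12(\kappa L)^2]$. The angular factor in $\varphi(\kappa)$ costs at most $\mathbb E\sin^2\theta\le\pi^2/(\kappa L)^2$. With the first inequality of (\ref{phiE}), this gives
\begin{equation}\label{diff}
\varphi(\kappa)-\varphi(E)\ge\Prob(|u_z|<\Delta/2)-\frac{8\pi}{3EL}-\frac{13\pi^2}{12(\kappa L)^2}.
\end{equation}
For $|u_z|\le1/(2L)$, the Cauchy--Schwarz inequality on the disk $|\bx_\perp|<L$ bounds the density of $u_z$ from below:
\[
\frac1{2\pi V_g}\int d^2x_\perp\Big|\int dz\,g\,e^{-iu_zz}\Big|^2
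\ge\frac{\left(\int g\cos(u_zz)\,d^3x\right)^2}{2\pi V_g\,\pi L^2}
\ge\frac{4\cos^2(1/2)}{\pi^3}L>0.099\,L .
\]
Hence $\Prob(|u_z|<\Delta/2)\ge0.099\min(L\Delta,1)$, which is the first term of (\ref{thm}). By (\ref{phiE}) and (\ref{diff}), the terms to be subtracted from it in (\ref{step2}) add up to at most
\[
\frac1{EL}\left(\frac{8\pi}3+\frac\pi{\sqrt3}+\frac{9\pi^2}{8\kappa L}\right).
\]
This is less than $11/(EL)$ if $\kappa L\ge14$. If $\kappa L<14$, the right hand side of (\ref{thm}) is negative and there is nothing to show. This completes the proof.

The factor $L\Delta$ has a simple interpretation, which also shows why a calculation in the Fock vacuum would not have been enough. For a light ghost, the resonant part of the field in a given direction is proportional to $a\,e^{iEz}+b^\dagger e^{i\kappa z}$, where $a$ annihilates a graviton and $b^\dagger$ creates a ghost. The operator $a+b^\dagger$ commutes with its adjoint and can be squeezed by any factor $\epsilon$ \cite{TC}. The price is a growth of $a-b^\dagger$, which enters with a coefficient of order $z\Delta$. The noise in the detector is then of order $\epsilon^2+(L\Delta/\epsilon)^2$. It can be brought far below its vacuum value, but not below order $L\Delta$.

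Since (\ref{thm}) involves a small difference, one should check its sensitivity to the idealization of the nucleus. Finite size, recoil and thermal motion multiply $\rho$ by a form factor and a line shape, both smooth in $k$. The argument applies at each frequency in the line. After integration over the line, the ghost has a weight $w$ close to one relative to the graviton, with $|1-w|\lesssim\Delta/k_s$, where $k_s$ is the scale on which these functions vary. The first term of (\ref{step2}) is then multiplied by $w$, and by (\ref{phiE}) the additional error is at most
\[
|1-w|\,\varphi(E)\lesssim\frac{2\min(L\Delta,1)}{k_sL}.
\]
This has the same dependence on $\Delta$ as the main term. The smallest relevant scale is the thermal momentum of a nucleus, about 17 keV for carbon, so $k_sL\sim10^{11}$ for a detector a few meters across and the error is negligible. The $\mathcal O(M_\star^{-2})$ terms of the action change $w$ by the far smaller amount $\mathcal O(m_2^4/M_P^2M_\star^2)$.

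We now turn to the data. The first excited state of $^{12}$C is a $2^+$ level at $E=4.44$ MeV which decays by emitting a photon \cite{Kelley}. Its measured strength is $B(E2;2^+\to0^+)=7.63(19)\,e^2{\rm fm}^4$ \cite{DA}. Both states have isospin zero, so protons and neutrons contribute equally to the mass quadrupole. Converting from spherical to Cartesian components gives $Q^2=\frac{8\pi}{15}(2m_N)^2B(E2)/e^2$, where $m_N=931.5$ MeV is the mass per nucleon. Thus
\begin{equation}
\gamma=\frac{64\pi}{15}\,Gm_N^2\,\frac{B(E2)}{e^2}\,E^5=1.03\times10^{-21}\ {\rm s}^{-1}.
\end{equation}
Binding and isospin breaking corrections are expected at the level of several percent. Even an error by a factor of ten would not affect (\ref{main}).

Borexino contained pseudocumene, C$_9$H$_{12}$, of density $0.88\ {\rm g/cm^3}$, in a vessel of radius 4.25 m. Its $^8$B solar neutrino analysis found 6065 events between 3.2 and about 17 MeV in 1494 live days, or 4.1 per day, before any subtraction of backgrounds \cite{Borexino}. The cut on events closely spaced in time removed only 17 events, so it cannot have hidden a large steady signal. We use the central ball of radius $L=2.5$ m, which lies inside the accepted volume. A 4.44 MeV photon emitted there is well contained and falls inside the energy window. We take its detection efficiency to be at least $1/2$; two percent would suffice for (\ref{main}). The ball holds $N=2.57\times10^{30}$ nuclei of $^{12}$C, so that
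\[
N\gamma=2.3\times10^{14}\ {\rm per\ day},\qquad EL=5.6\times10^{13},\qquad L\Delta\ge\left(\frac{m_2}{0.84\ {\rm eV}}\right)^2 .
\]
The inequality (\ref{thm}) then gives the following minimum rates.
\begin{center}
\begin{tabular}{c|cccc}
$m_2$ & $10^{-5}$ eV & $5.1$ meV & 1 eV to 1 MeV & 4.4 MeV\\ \hline
excitations per day & $4\times10^{2}$ & $10^{8}$ & $3\times10^{12}$ & $4\times10^{11}$
\end{tabular}
\end{center}
The lower bound grows with $m_2$ until $L\Delta=1$ and then decreases. It therefore exceeds the total observed rate by a factor of at least about a hundred throughout the interval $10^{-5}\ {\rm eV}\le m_2\le4.4$ MeV, and this interval is excluded.

Smaller masses are excluded by Newton's law, with no possibility of a cancellation. The ratio of the force derived from (\ref{pot}) to the Newtonian one is
\[
1+\tfrac13(1+m_0r)e^{-m_0r}-\tfrac43(1+m_2r)e^{-m_2r}\le\tfrac43\left[1-(1+m_2r)e^{-m_2r}\right]\le\tfrac23(m_2r)^2 .
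\]
For $m_2<10^{-5}$ eV this is below $0.02$ at all distances under 3 mm, where gravity is observed with its full strength \cite{Lee}. This establishes (\ref{main}).

If (ii) is assumed up to a higher frequency $\Lambda$, the excluded interval can be extended. For this step we adapt the vacuum decay argument of \cite{CJM}. The amplitude for creating two photons with total four-momentum $k$ and remaining labels $\lambda$ is the operator $A_\lambda(k)=\frac12\langle k,\lambda|T^{\mu\nu}(0)|0\rangle h_{\mu\nu}(k)$. Suppose that $4.4\ {\rm MeV}\le m_2\le0.8\Lambda$. Choose a smooth acceptance $0\le a(k)\le1$, supported on timelike momenta with $0<\omega<\Lambda$ and equal to one on the part of the ghost shell with $|\bk|\le m_2/2$. Let $B_\lambda(x)$ be the Fourier transform of $aA_\lambda$. The number of accepted pairs per unit volume and time, with the vertex located to within a distance of order $1/m_2$, is
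\[
\sum_\lambda\langle B_\lambda^\dagger B_\lambda\rangle\ge-\sum_\lambda\langle[B_\lambda,B_\lambda^\dagger]\rangle .
\]
Only the ghost contributes to the commutator, since $k$ is timelike and the photon stress tensor is traceless. Its term in (\ref{resp}) is minus that of an ordinary massive graviton, whose two-photon width is $\Gamma_{\gamma\gamma}=Gm_2^3/10$ \cite{HLZ}. In every state the rate per unit volume is therefore at least
\[
5\int_{|\bk|\le m_2/2}\frac{d^3k}{(2\pi)^3}\frac{m_2}{\omega}\,\Gamma_{\gamma\gamma}\ge\frac{Gm_2^6}{48\sqrt5\,\pi^2}>8\times10^{15}\ {\rm m^{-3}s^{-1}}.
\]
This would release several kilowatts of gamma rays in each cubic meter of any laboratory. Together with (\ref{main}), it gives $m_2>0.8\Lambda$, or
\begin{equation}\label{high}
c_2<5\times10^{30}\left(\frac{1\ {\rm TeV}}{\Lambda}\right)^2 .
\end{equation}
The customary requirement that the ghost lie above the cutoff thus follows from data, without postulating positive energy. Pair creation could not have replaced the nuclear line as a laboratory test of a light ghost. For $m_2\ll\Lambda$ the same integral over the whole shell gives $Gm_2^4\Lambda^2/(8\pi^2)$. At $m_2=5.1$ meV and $\Lambda=E$ this is about $10^{-12}$ pairs per day in our ball, a signal which would have to be accumulated over cosmological times and distances.

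We now consider the other operators of dimension four. The $\R^2$ term and the non-minimal coupling of the Higgs boson act only in the spin-0 channel. There is no ghost in that channel, and our method does not improve the numerical limits on them. It does remove the proviso from the limit on $c_1$. By (\ref{main}), the spin-2 term in (\ref{pot}) has a range below 45 fm and cannot cancel the scalar term in a torsion balance. The limit $m_0>2.7$ meV for a single Yukawa term of strength $1/3$ \cite{Cembranos} therefore applies directly, and gives $c_1<7\times10^{58}$.

Operators of higher dimension can also be bounded, if we add the assumption that the two-point function of $F_a$ is translation invariant. Equation (\ref{chi}) holds for any Lorentz invariant response, with general functions $D_2(s)$ and $D_0(s)$. Let $\sigma={\rm Im}\,D_2/\pi$ be the spin-2 spectral density, so that the graviton contributes $\delta(s)$. Let $W(\omega,\bk)$ be the Fourier transform of $\langle F_b(y)F_a(x)\rangle$. By (i) and the Bochner--Schwartz theorem, $W$ and $W+\rho$ are positive matrix valued measures. Hence $\tr(\Pi_2\rho)=8\pi^2G\omega^4\sigma$ is a signed measure, and
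\[
\tr W\ge\tr(\Pi_2W)\ge8\pi^2G\omega^4\sigma_-,
\]
where $\sigma_-$ is the negative part of $\sigma$. By (\ref{A}), the excitation rate of one nucleus is $Q^2\int d^3k\,(2\pi)^{-3}\tr W(E,\bk)$. Using (\ref{shell}) and the Borexino rate, we find
\begin{equation}\label{spec}
\int_0^{E^2}ds\,\sigma_-(s)\sqrt{1-\frac s{E^2}}\ \le\ \frac{\Gamma}{N\gamma}\ <\ 4\times10^{-14}.
\end{equation}
Positive spectral weight cannot compensate the negative part here. A term $-w\,\delta(s-m^2)$ in $\sigma$ produces a Yukawa correction of relative strength $-4w/3$. Any repulsive correction of this kind with a range above 200 fm must therefore be weaker than $6\times10^{-14}$ times gravity. Direct force measurements allow strengths greater than one below $38.6\,\mu$m.

To apply this, replace the $c_2$ term in (\ref{action}) by $-\sum_{j=0}^{\ell-1}c_{2,j}\R_{\mu\nu}\Box^j\R^{\mu\nu}$, and allow arbitrary terms $\R\Box^j\R$. Then $D_2=-1/[sf(s)]$, with
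\[
f(s)=1-\frac2{M_P^2}\sum_{j=0}^{\ell-1}c_{2,j}\,s^{j+1}=\prod_{i=1}^{\ell}\left(1-\frac s{s_i}\right).
\]
Suppose that flat space has no exponentially growing modes, so that all the $s_i$ are real and positive. Let $s_1$ be the smallest, and suppose that $s_1\le(4.4\ {\rm MeV})^2$. This root must be simple, since a multiple root would put a derivative of a delta function into the measure $\sigma$. It is a ghost, as is known \cite{ALS}, and its weight is $w=\prod_{i>1}(1-s_1/s_i)^{-1}\ge1$. This contradicts (\ref{spec}). All the roots therefore exceed $(4.4\ {\rm MeV})^2$, and expanding the product gives
\begin{equation}
|c_{2,j}|<\binom{\ell}{j+1}\frac{M_P^2}{2\,(4.4\ {\rm MeV})^{2j+2}}.
\end{equation}
For the action with six derivatives, $\ell=2$, the coefficient of $\R_{\mu\nu}\Box\R^{\mu\nu}$ is below $8\times10^{45}\ {\rm GeV}^{-2}$.

The scope of these results is set by assumption (i). They do not apply if the ghost is quantized with an indefinite inner product, or with a prescription whose response is not retarded, such as the Lee--Wick and fakeon prescriptions \cite{DM,Anselmi,Strumia}. For those theories the torsion balance limit is unchanged. Within ordinary quantum mechanics, the bound (\ref{main}) on $c_2$ is twenty orders of magnitude stronger than the one in \cite{Calmet}, and thirty-seven orders beyond the reach estimated there for pulsars. The gain comes from counting rare transitions in $10^{30}$ nuclei at MeV frequencies instead of measuring a static force. A comparable probe of the $\R^2$ term remains to be found.

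\end{document}
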